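\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\title{Partitioning Highly Connected Graphs into Connected Dominating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many disjoint connected dominating sets a $k$-connected $n$-vertex graph must contain. The answer was known to lie between $\Omega(k/\log^2 n)$ and $O(1+k/\log n)$. We close this gap by showing that $\Omega(k/\log n)$ such sets always exist. More generally, if the minimum degree is at least $\delta$, we find
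\[
\left\lfloor\min\left\{(1-\epsilon)\frac{\delta}{\log n},\ \Omega_\epsilon\left(\frac{k}{\log(2n/\delta)}\right)\right\}\right\rfloor
\]
of them, in randomized polynomial time. We construct graphs showing that this determines the order of the answer for all $k\le\delta\le n/8$, and that the leading constant in the first term cannot be improved. As a consequence, we obtain the optimal order for the number of completely independent spanning trees. The proof combines a sprinkling argument with the matroid union theorem.
\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

In 1961, Tutte \cite{Tutte} and Nash-Williams \cite{NW} characterized the graphs that contain a given number of edge-disjoint spanning trees. By their theorem, a $\lambda$-edge-connected graph contains $\lfloor\lambda/2\rfloor$ such trees. Thus edge connectivity can be split into disjoint connected pieces at the cost of a constant factor.

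For vertex connectivity, the role of a spanning tree is played by a \textit{connected dominating set} (CDS). This is a set $C\subseteq V(G)$ such that $G[C]$ is connected and every vertex outside $C$ has a neighbor in $C$. The \textit{connected domatic number} $\cd(G)$ is the largest number of pairwise disjoint CDSs in $G$. Every superset of a CDS is a CDS, so one may equally ask for a partition of $V(G)$. A CDS meets every vertex cut, and hence $\cd(G)$ is at most the connectivity of $G$, unless $G$ is complete.

Censor-Hillel, Ghaffari, and Kuhn initiated the study of the converse inequality. Their lower bound was later improved in joint work with Giakkoupis and Haeupler.

\begin{thm}[\cite{CGK}]\label{CGK}
Every $k$-connected $n$-vertex graph $G$ satisfies $\cd(G)=\Omega(k/\log^5 n)$, and has a fractional packing of CDSs of total weight $\Omega(k/\log n)$. On the other hand, there are $k$-connected $n$-vertex graphs with $\cd(G)=O(1+k/\log n)$.
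\end{thm}

\begin{thm}[\cite{CGGHK}]\label{CGGHK}
Every $k$-connected $n$-vertex graph $G$ satisfies $\cd(G)=\Omega(k/\log^2 n)$.
\end{thm}

These results leave open whether the fractional bound $\Omega(k/\log n)$ can be attained by disjoint sets. To our knowledge, Theorem~\ref{CGGHK} is the best general lower bound to date. The aim of this paper is to settle this problem. Let us first recall three related settings in which a single logarithm is known to suffice.

\paragraph{Domination without connectivity.} Feige, Halld\'orsson, Kortsarz, and Srinivasan \cite{FHKS} proved that an $n$-vertex graph of minimum degree $\delta$ has about $\delta/\log n$ disjoint dominating sets, and that this is asymptotically best possible.

\paragraph{Pseudo-random graphs.} Dragani\'c and Krivelevich \cite{DK} showed that $d$-regular pseudo-random graphs contain $(1+o(1))d/\log d$ disjoint CDSs. Their proof relies on strong expansion, which a general $k$-connected graph need not have.

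\paragraph{Steiner trees with shared terminals.} Cheriyan and Salavatipour \cite{CS} packed $\Omega(k/\log|T|)$ Steiner trees that are disjoint outside a common terminal set $T$, provided that $T$ is $k$-element-connected. All of their trees may pass through all the terminals. In our problem no vertex can be shared.

\medskip
Our approach uses sprinkling, a tool from percolation. Diskin, Kang, Krivelevich, and Markbreit \cite{DKKM} recently used the sprinkling method of Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} to pass expansion from a host graph to the giant component of its random subgraph. In their scheme, a first exposure creates connected pieces close to which almost all vertices lie. Expansion of the host supplies many short disjoint paths across every partition of the pieces, and a later exposure realizes some of these paths. The sets that might fail to expand are controlled through their small boundaries. Our proof has a similar two-exposure structure, for many disjoint random vertex sets at once.

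\subsection{Main Results}

Our main result takes into account both the connectivity and the minimum degree. All logarithms are natural.

\begin{theorem}\label{main}
For every $0<\epsilon<1$ there exist $c=c(\epsilon)>0$ and $n_0=n_0(\epsilon)$ such that the following holds. Let $1\le k\le\delta$ be integers, and let $G$ be a $k$-connected graph on $n\ge n_0$ vertices with minimum degree at least $\delta$. Then
\[
\cd(G)\ge\left\lfloor\min\left\{\frac{(1-\epsilon)\delta}{\log n},\ \frac{ck}{\log(2n/\delta)}\right\}\right\rfloor .
\]
Moreover, a randomized polynomial-time algorithm finds this many disjoint CDSs with probability at least $1-\epsilon$.
\end{theorem}

The first term is the price of domination, and the second is the price of connectivity. Taking $\delta=k$ closes the gap between Theorems~\ref{CGK} and~\ref{CGGHK}.

\begin{corollary}\label{klogn}
Every $k$-connected $n$-vertex graph $G$ satisfies $\cd(G)=\Omega(k/\log n)$. If $k=n^{1-o(1)}$, then $\cd(G)\ge(1-o(1))k/\log n$.
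\end{corollary}

Let us note two further consequences. First, Corollary~\ref{klogn} gives an $O(\log n)$-approximation algorithm for $\cd(G)$. Second, in dense graphs the logarithmic loss disappears: if $\delta=\Omega(n)$ and $k=O(n/\log n)$, then $\cd(G)=\Omega(k)$.

Our next result concerns spanning trees. Following Hasunuma \cite{Has}, spanning trees $T_1,\dots,T_s$ of $G$ are \textit{completely independent} if, for all distinct vertices $u,v$, the $u$--$v$ paths in these trees pairwise share no edge and no internal vertex.

\begin{corollary}\label{trees}
Every $k$-connected $n$-vertex graph of minimum degree at least $\delta\ge k$ has
\[
\Omega\left(\min\left\{\frac{\delta}{\log n},\ \frac{k}{\log(2n/\delta)}\right\}\right)
\]
completely independent spanning trees.
\end{corollary}

Zehavi and Itai \cite{ZI} conjectured that a $k$-connected graph has $k$ spanning trees with the above property for one fixed vertex $u$. Corollary~\ref{trees} gives $\Omega(k/\log n)$ trees that serve all choices of $u$ simultaneously.

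\paragraph{Proof strategy.} A uniformly random partition into $t$ classes does not work. If $G$ consists of two $k$-cliques joined by a perfect matching, then a given class contains a matching edge with probability at most $k/t^2$. We therefore choose one endpoint of each connecting edge at random and supply the other on demand.

In the first exposure, each class $i$ receives a random dominating set $D_i$. We then find a rooted forest on $V(G)\setminus D_i$ such that every partition of the components of $G[D_i]$ is crossed by $k$ disjoint paths, each using a single vertex or a single edge of the forest. In the second exposure, we sprinkle a random set $S_i$ into class $i$ and keep a common reserve $R$. Class $i$ \textit{claims} a vertex of $R$ if the parent of this vertex in the $i$-th forest lies in $S_i$.

The claimed vertices form the edges of an auxiliary multigraph on the components of $G[D_i\cup S_i]$, and this multigraph typically has logarithmic edge connectivity. Since a vertex has only one parent in each forest, it is typically claimed by few classes. These two facts allow the matroid union theorem to divide $R$ among almost all the classes in one step.

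\subsection{Tightness}

Neither term in Theorem~\ref{main} can be improved by more than a constant factor, and the first cannot be improved even asymptotically.

\begin{theorem}\label{tight}
\begin{enumerate}[(\arabic*)]
\item For all integers $1\le k\le\delta\le n/8$, there is a $k$-connected $n$-vertex graph $G$ of minimum degree at least $\delta$ with
\[
\cd(G)=O\left(1+\min\left\{\frac{\delta}{\log n},\ \frac{k}{\log(2n/\delta)}\right\}\right).
\]
\item For every $\epsilon>0$ there exists $K>0$ such that, if $n$ is sufficiently large and $K\log n\le\delta\le n/K$, then some $\delta$-connected $n$-vertex graph $G$ satisfies $\cd(G)\le(1+\epsilon)\delta/\log n$.
\end{enumerate}
\end{theorem}

The constructions adapt the set-cover examples of \cite{CGK} and \cite{FHKS}. The non-leaf vertices of completely independent spanning trees form disjoint CDSs \cite{Has}, so Corollary~\ref{trees} is tight as well.

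\subsection{Main Contributions of the Paper}

We determine, up to an absolute constant factor, the least possible connected domatic number of a graph in terms of its order, connectivity, and minimum degree. When $k=n^{1-o(1)}$ and $k=o(n)$, we also determine the leading constant: in this range, requiring the dominating sets to be connected costs asymptotically nothing.

The tools in Section~\ref{pre} are known, or are close variants of known results. The new step is the allocation scheme of Section~\ref{Pmain}, in which each class has its own forest and all classes draw on a single reserve.

\subsection{Structure of the Paper}

Section~\ref{pre} contains notation and auxiliary results. We prove Theorem~\ref{main} in Section~\ref{Pmain}, and its corollaries in Section~\ref{Pcor}. Section~\ref{Ptight} gives the constructions for Theorem~\ref{tight}. Open problems are collected in Section~\ref{disc}.

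\section{Preliminaries}\label{pre}

We write $[t]=\{1,\dots,t\}$. An edge \textit{leaves} a vertex set if it has exactly one endpoint in the set. Multigraphs may have loops. A multigraph is \textit{$\lambda$-edge-connected} if at least $\lambda$ edges leave every non-empty proper subset of its vertices. In particular, a multigraph with one vertex is $\lambda$-edge-connected for every $\lambda$.

\subsection{Standard Probabilistic Tools}

Besides Markov's inequality, we need the following Chernoff bounds (see \cite[Section 2.1]{JLR}).

\begin{claim}\label{cher}
Let $X$ be a binomial random variable with mean $\mu$, and let $0<\eta<1$. Then
\[
\mathbb{P}(X\le\eta\mu)\le\exp\big(-\mu(1-\eta+\eta\log\eta)\big)
\qquad\text{and}\qquad
\mathbb{P}(X\ge2\mu)\le\exp(-\mu/3).
\]
\end{claim}

\subsection{A Sprinkling Lemma}

The next lemma treats all partitions at once, without a union bound over them. A statement of this kind is due to Goel, Khanna, Raghvendra, and Zhang \cite{GKRZ}, and the proof below is in the spirit of the polymatroid sampling argument of C\u{a}linescu, Chekuri, and Vondr\'ak \cite{CCV}.

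\begin{lemma}\label{sprinkle}
Let $E_1,\dots,E_M$ be independent random sets of edges on a finite vertex set $\cT$. Suppose that every non-empty proper subset $\cA\subset\cT$ satisfies
\[
\sum_{j=1}^M\mathbb{P}(\text{some edge of }E_j\text{ leaves }\cA)\ge\kappa .
\]
Then the graph $(\cT,E_1\cup\dots\cup E_M)$ is disconnected with probability at most $|\cT|e^{-\kappa/2}$.
\end{lemma}

\begin{proof}
For an edge set $F$, let $r(F)$ be one less than the number of components of $(\cT,F)$. Put $g(F,E)=r(F)-r(F\cup E)$. We use two properties of $g$.
\begin{itemize}
\item It is non-increasing in $F$, since the rank function of the graphic matroid is submodular.
\item If $\ell$ components of $(\cT,F)$ are left by an edge of $E$, then $g(F,E)\ge\ell/2$, since these components merge in groups of size at least two.
\end{itemize}

Given $x\in[0,1]$, keep each set $E_j$ independently with probability $x$. Let $F_x$ be the union of the kept sets, and let $F_x^{j}$ be the union of the kept sets other than $E_j$. Set $\varphi(x)=\mathbb{E}[r(F_x)]$. Let $E_j'$ be a copy of $E_j$ that is independent of everything else. Differentiating with respect to each of the $M$ retention probabilities gives
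\[
-\varphi'(x)=\sum_{j}\mathbb{E}\big[g(F_x^j,E_j)\big]=\sum_{j}\mathbb{E}\big[g(F_x^j,E_j')\big]\ge\sum_{j}\mathbb{E}\big[g(F_x,E_j')\big],
\]
where the inequality uses the first property.

Condition on $F_x$. If $r(F_x)\ge1$, then the hypothesis applies to each of its $r(F_x)+1$ components. By the second property, the conditional expectation of $\sum_j g(F_x,E_j')$ is then at least $\kappa(r(F_x)+1)/2$. Hence $\varphi'\le-\kappa\varphi/2$, and so $\varphi(1)\le|\cT|e^{-\kappa/2}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Further Well-Known Results}

The first result follows directly from the matroid union theorem of Edmonds and Nash-Williams, which is algorithmic (see \cite[Chapter 42]{Sch}).

\begin{claim}\label{union}
Let $(M_i)_{i\in I}$ be matroids on a common finite ground set $R$, with rank functions $\rho_i$. Suppose that every $X\subseteq R$ satisfies
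\[
\sum_{i\in I}\big(\rho_i(R)-\rho_i(R\setminus X)\big)\le|X|.
\]
Then there are pairwise disjoint sets $(T_i)_{i\in I}$ such that $T_i$ is a base of $M_i$. Given independence oracles, these sets can be found in polynomial time.
\end{claim}

The second is the usual sparse certificate for edge connectivity \cite{NI}.

\begin{claim}\label{sparse}
A $\lambda$-edge-connected multigraph on at most $N$ vertices has a spanning $\lambda$-edge-connected subgraph with at most $\lambda N$ edges.
\end{claim}

\begin{proof}
Remove $\lambda$ maximal forests one after another, and take their union. Consider any cut. If one of its edges was never removed, then each of the $\lambda$ forests crosses the cut. Otherwise the union contains the whole cut.
\end{proof}

The third is a form of the reduction lemma for element connectivity, due to Hind and Oellermann \cite{HO} and to Cheriyan and Salavatipour \cite{CS}. We include its short proof. For $D\subseteq V(G)$, we call the components of $G[D]$ \textit{terminals}. A vertex set \textit{touches} a family of terminals if one of its vertices has a neighbor in one of these terminals.

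\begin{lemma}\label{blocks}
Let $G$ be $k$-connected, let $D\subseteq V(G)$, and let $\cT$ be the set of terminals. Then $V(G)\setminus D$ can be partitioned into sets, called \emph{blocks}, such that:
\begin{enumerate}[(\arabic*)]
\item every block induces a connected subgraph of $G$;
\item for every non-empty proper subset $\cA\subset\cT$, at least $k$ blocks touch both $\cA$ and $\cT\setminus\cA$.
\end{enumerate}
Such a partition can be found in polynomial time.
\end{lemma}

\begin{proof}
Contract each terminal to a single vertex, and call the resulting graph $\Gamma$. No two terminals are adjacent in $\Gamma$. A \textit{separation} of $\Gamma$ is a partition $(A,Z,B)$ of its vertices such that no edge joins $A$ to $B$, both $A$ and $B$ contain a terminal, and $Z$ contains none. Call $\Gamma$ \textit{robust} if $|Z|\ge k$ in every separation. Initially $\Gamma$ is robust, since $Z$ is a vertex cut of $G$.

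Suppose that $\Gamma$ is robust and that $e$ is an edge between two non-terminals. We claim that $\Gamma-e$ or $\Gamma/e$ is robust. Assume that neither is. Then $\Gamma-e$ has a separation $(A,Z,B)$ with $|Z|\le k-1$. Also $\Gamma/e$ has a separation whose middle part has at most $k-1$ vertices. This middle part contains the contracted vertex, as $\Gamma$ is robust. Thus $\Gamma$ has a separation $(A',Z',B')$ with $|Z'|\le k$ and with both ends of $e$ in $Z'$.

Every terminal lies in one of $A\cap A'$, $A\cap B'$, $B\cap A'$, $B\cap B'$, and each of $A,B,A',B'$ contains a terminal. Hence, after exchanging $A'$ and $B'$ if necessary, both $A\cap A'$ and $B\cap B'$ contain a terminal. Neither set contains an end of $e$. Their external neighborhoods in $\Gamma$ are therefore contained in
\[
Z_1=(Z\cap A')\cup(Z\cap Z')\cup(A\cap Z')
\qquad\text{and}\qquad
Z_2=(Z\cap B')\cup(Z\cap Z')\cup(B\cap Z'),
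\]
respectively. Each of $Z_1,Z_2$ is the middle part of a separation of $\Gamma$, so $|Z_1|+|Z_2|\ge2k$. But $|Z_1|+|Z_2|=|Z|+|Z'|\le2k-1$, a contradiction.

Now delete or contract edges between non-terminals, keeping the graph robust, until no such edge is left. Robustness can be tested by maximum flow computations. Each remaining non-terminal corresponds to a connected vertex set of $G$, and we take these sets as the blocks. In the final graph, the non-terminals adjacent to both $\cA$ and $\cT\setminus\cA$ form the middle part of a separation. Hence there are at least $k$ of them.
\end{proof}

\section{Many Connected Dominating Sets --- Proof of Theorem~\ref{main}}\label{Pmain}

We first fix the parameters. Put $\gamma=\epsilon/5$, and choose $0<\eta\le\gamma$ so small that
\begin{equation}\label{eta}
(1+2\gamma)(1-\eta+\eta\log\eta)\ge1+\gamma .
\end{equation}
Set
\[
N=\frac{2n}{\eta\delta}\qquad\text{and}\qquad m=\lceil10\log N\rceil .
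\]
Then $N\ge2/\gamma\ge10$ and $24\le m\le11\log N$. Since $2n/\delta\ge2$, we have $\log N\le C\log(2n/\delta)$, where $C=1+\log_2(1/\eta)$. We prove the theorem with $c=(1-\gamma)\gamma^2/(84C)$.

Let $s$ be the integer on the right-hand side in Theorem~\ref{main}. Since $V(G)$ is a CDS, we may assume that $s\ge2$. Let $t=\lfloor s/(1-\gamma)\rfloor\ge2$. As $1-5\gamma\le(1-\gamma)(1-4\gamma)$, we have
\begin{equation}\label{t}
t\le\frac{(1-4\gamma)\delta}{\log n},\qquad t\le\frac{\gamma^2k}{84\log N},\qquad (1-\gamma)t>s-1 .
\end{equation}

Place each vertex of $G$, independently of the others, in exactly one of the sets
\[
D_1,\dots,D_t,\quad S_1,\dots,S_t,\quad R.
\]
A vertex goes to each $D_i$ with probability $p=(1-2\gamma)/t$, to each $S_i$ with probability $\gamma/t$, and to $R$ with probability $\gamma$. We expose the sets $D_i$ first. Call $D_i$ \textit{good} if $|D_i|\le2pn$ and every vertex of $G$ has at least $\eta p\delta$ neighbors in $D_i$.

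\begin{lemma}\label{first}
Each $D_i$ is good with probability at least $1-\gamma^2/2$. If $D_i$ is good, then it is dominating and $G[D_i]$ has at most $N$ components.
\end{lemma}

\begin{proof}
By \eqref{t}, $p\delta\ge\frac{1-2\gamma}{1-4\gamma}\log n\ge(1+2\gamma)\log n$. Apply Claim~\ref{cher} to $\delta$ neighbors of a given vertex. By \eqref{eta}, this vertex has fewer than $\eta p\delta$ neighbors in $D_i$ with probability at most $n^{-1-\gamma}$. Also $\mathbb{P}(|D_i|>2pn)\le e^{-pn/3}\le n^{-1/3}$. The failure probability is thus at most $n^{-\gamma}+n^{-1/3}$, which is at most $\gamma^2/2$ for $n\ge n_0$.

If $D_i$ is good, then every vertex has a neighbor in it, and every component of $G[D_i]$ has at least $\eta p\delta$ vertices. So there are at most $2pn/(\eta p\delta)=N$ components.
\end{proof}

For each good $D_i$ we make the following choices, by a fixed rule that depends only on $G$ and $D_i$. Let $\cT_i$ be the set of components of $G[D_i]$.
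\begin{itemize}
\item Partition $V(G)\setminus D_i$ into blocks as in Lemma~\ref{blocks}.
\item Choose a rooted spanning tree in each block. For a vertex $u$ that is not a root, let $\pi_i(u)$ be its parent.
\item For every $u\notin D_i$, choose a terminal $h_i(u)\in\cT_i$ that contains a neighbor of $u$.
\end{itemize}

\begin{lemma}\label{short}
Let $D_i$ be good, and let $\cA$ be a non-empty proper subset of $\cT_i$. Then at least $k$ blocks contain one of the following:
\begin{enumerate}[(a)]
\item a vertex that touches both $\cA$ and $\cT_i\setminus\cA$;
\item a non-root vertex $u$ such that exactly one of $h_i(u)$ and $h_i(\pi_i(u))$ belongs to $\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
At least $k$ blocks touch both $\cA$ and $\cT_i\setminus\cA$. Suppose that such a block has no vertex of type (a). Then each of its vertices $u$ touches only the side that contains $h_i(u)$. Hence $h_i$ takes values on both sides within the block, and it changes side along some edge of the spanning tree. The child end of this edge is of type (b).
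\end{proof}

We now turn to the second exposure. Say that $i$ \textit{claims} a vertex $u\in R$ if $D_i$ is good, $\pi_i(u)$ is defined, and $\pi_i(u)\in S_i$.

For good $D_i$, define a multigraph $H_i$ whose vertices are the components of $G[D_i\cup S_i]$. Every vertex $u$ claimed by $i$ is an edge of $H_i$, joining the component that contains $h_i(u)$ to the component that contains $\pi_i(u)$. Note that $u$ has a neighbor in each of these two components. Since $D_i$ is dominating, every component of $G[D_i\cup S_i]$ contains a terminal. Thus $H_i$ has at most $N$ vertices.

The next lemma controls a bad partition through its boundary: if the boundary is small, then random thinning is fairly likely to erase it. This way of passing from connectivity to high connectivity is standard in percolation (see \cite{ACCFR}).

\begin{lemma}\label{second}
Given any good value of $D_i$, the multigraph $H_i$ is $2m$-edge-connected with probability at least $1-N^{-4}$.
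\end{lemma}

\begin{proof}
Condition on $D_i$ only, and \textit{mark} each vertex of $R$ independently with probability $1/2$. The outcomes at the vertices outside $D_i$ are independent. Each such vertex lies in $S_i$ with probability at least $\gamma/t$, and is a marked vertex of $R$ with probability at least $\gamma/2$.

For each block $B$, let $E_B$ be the set of the following edges on $\cT_i$:
\begin{enumerate}[(\roman*)]
\item all pairs of terminals that have a common neighbor in $B\cap S_i$;
\item all pairs $\{h_i(u),h_i(\pi_i(u))\}$, where $u\in B$ is marked and $\pi_i(u)\in S_i$.
\end{enumerate}
The set $E_B$ depends only on the outcomes inside $B$, so these sets are independent.

Fix a non-empty proper subset $\cA\subset\cT_i$. If $B$ contains a vertex of type (a) in Lemma~\ref{short}, then an edge of $E_B$ leaves $\cA$ with probability at least $\gamma/t$. If $B$ contains a vertex of type (b), then this probability is at least $\gamma^2/(2t)$. We may thus apply Lemma~\ref{sprinkle} with $\kappa=\gamma^2k/(2t)$. By \eqref{t}, $\kappa/2\ge21\log N$. Hence, writing $F=\bigcup_BE_B$,
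\begin{equation}\label{disconnected}
\mathbb{P}\big((\cT_i,F)\text{ is disconnected}\big)\le N^{-20}.
\end{equation}

Now suppose that fewer than $2m$ edges of $H_i$ leave some non-empty proper set $U$ of its vertices. Let $\cA$ be the set of terminals contained in members of $U$. It is a non-empty proper subset of $\cT_i$. The marks are independent of $H_i$, so with conditional probability at least $2^{-2m}$ no edge leaving $U$ is marked.

In that case no edge of $F$ leaves $\cA$. Indeed, the two terminals in a pair of type (i) lie in the same vertex of $H_i$. The two terminals in a pair of type (ii) lie in the two ends of the marked edge $u$ of $H_i$, because $\pi_i(u)\in S_i$ has a neighbor in $h_i(\pi_i(u))$.

By \eqref{disconnected}, the probability that $H_i$ is not $2m$-edge-connected is therefore at most $2^{2m}N^{-20}$. Finally, $m\le11\log N$ gives $2^{2m}\le N^{16}$.
\end{proof}

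Whenever $H_i$ is defined and $2m$-edge-connected, use Claim~\ref{sparse} to choose a spanning $2m$-edge-connected subgraph $H_i'$ with at most $2mN$ edges. We make this choice by a fixed rule, so that $H_i'$ depends only on $D_i$, $S_i$, and $R$.

Call the index $i$ \textit{successful} if $D_i$ is good, $H_i$ is $2m$-edge-connected, and every edge of $H_i'$ is claimed by at most $m-1$ indices other than $i$.

\begin{lemma}\label{success}
Each index $i\in[t]$ is successful with probability at least $1-\gamma^2$.
\end{lemma}

\begin{proof}
Condition on $D_1,\dots,D_t$, on $R$, and on $S_i$, and suppose that $H_i'$ is defined. This conditioning determines $H_i'$ and all the maps $\pi_j$. The remaining vertices are distributed independently and uniformly among the $t-1$ sets $S_j$ with $j\ne i$.

Fix an edge $u$ of $H_i'$ and a set $J\subseteq[t]\setminus\{i\}$ of size $m$. If all indices in $J$ claim $u$, then the vertices $\pi_j(u)$ with $j\in J$ are distinct, and each of them lies in its prescribed set $S_j$. This has probability at most $(t-1)^{-m}$. Hence $u$ is claimed by at least $m$ other indices with probability at most
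\[
\binom{t-1}{m}(t-1)^{-m}\le\frac{1}{m!}.
\]
Since $m\ge24$, the probability that this happens for some edge of $H_i'$ is at most
\[
\frac{2mN}{m!}\le Ne^{-m}\le N^{-9}.
\]
Together with Lemmas~\ref{first} and~\ref{second}, this shows that $i$ is unsuccessful with probability at most $\gamma^2/2+N^{-4}+N^{-9}$. As $N\ge2/\gamma$, this is at most $\gamma^2$.
\end{proof}

It remains to divide the reserve among the successful classes.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I$ be the set of successful indices. By Lemma~\ref{success} and Markov's inequality, $|I|\ge(1-\gamma)t$ with probability at least $1-\gamma$. In that case $|I|\ge s$, by \eqref{t}. Fix such an outcome.

For $i\in I$, let $M_i$ be the graphic matroid of $H_i'$. We regard it as a matroid on $R$, in which the elements that are not edges of $H_i'$ are loops. Let $\rho_i$ be its rank function.

Fix $X\subseteq R$, and let $c_i$ be the number of components of $H_i'$ after the edges in $X$ are deleted. Then $\rho_i(R)-\rho_i(R\setminus X)=c_i-1$. If $c_i\ge2$, then at least $2m$ edges leave each of these components. All these edges belong to $X$, and each of them leaves exactly two components. So for every $i\in I$,
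\[
m(c_i-1)\le|X\cap E(H_i')| .
\]
By the definition of a successful index, each element of $R$ is an edge of $H_i'$ for at most $m$ indices $i\in I$. Therefore
\[
\sum_{i\in I}(c_i-1)\le\frac1m\sum_{i\in I}|X\cap E(H_i')|\le|X| .
\]

By Claim~\ref{union}, there are pairwise disjoint sets $T_i\subseteq R$, for $i\in I$, such that $T_i$ is the edge set of a spanning tree of $H_i'$. Put
\[
C_i=D_i\cup S_i\cup T_i .
\]
These sets are pairwise disjoint. Each $C_i$ is dominating, as it contains $D_i$. Each $u\in T_i$ has a neighbor in both of the components of $G[D_i\cup S_i]$ that it joins in $H_i'$. Since $T_i$ forms a spanning tree on these components, $G[C_i]$ is connected. Thus $\cd(G)\ge|I|\ge s$.

The construction uses one random partition, Lemma~\ref{blocks}, edge connectivity tests, Claim~\ref{sparse}, and Claim~\ref{union}. Each of these steps takes polynomial time.
\end{proof}

\section{Consequences --- Proofs of Corollaries~\ref{klogn} and~\ref{trees}}\label{Pcor}

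We have $\cd(G)\ge1$ for every connected graph, and $\max\{1,\lfloor x\rfloor\}\ge x/2$ for every $x\ge0$. Hence Theorem~\ref{main} with $\epsilon=1/2$ gives
\begin{equation}\label{order}
\cd(G)=\Omega\left(\min\left\{\frac{\delta}{\log n},\ \frac{k}{\log(2n/\delta)}\right\}\right).
\end{equation}
For $n<n_0$ the minimum is bounded, so \eqref{order} holds for all $n\ge2$.

\begin{proof}[Proof of Corollary~\ref{klogn}]
A $k$-connected graph has minimum degree at least $k$, so we may take $\delta=k$. The first statement follows from \eqref{order}, since $\log(2n/k)\le2\log n$. If $k=n^{1-o(1)}$, then $\log(2n/k)=o(\log n)$. For every fixed $\epsilon$ and all large $n$, the minimum in Theorem~\ref{main} is then attained by its first term, and this term tends to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{trees}]
The passage from CDSs to spanning trees is standard; compare \cite{CGK,Has}. If $\cd(G)\le3$, then by \eqref{order} a single spanning tree suffices. Otherwise, partition $V(G)$ into $\cd(G)$ CDSs, and merge them into $s=\lfloor\cd(G)/2\rfloor$ parts $C_1,\dots,C_s$, each containing at least two of them. Every $C_i$ is a CDS, and every vertex outside $C_i$ has at least two neighbors in $C_i$.

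For $i\ne j$, the bipartite graph between $C_i$ and $C_j$ has minimum degree at least two. Each of its components contains a cycle, so we can assign to each vertex an incident edge, with no edge assigned twice. Let $T_i$ consist of a spanning tree of $G[C_i]$ together with, for every $v\notin C_i$, the edge from $v$ to $C_i$ assigned to $v$. The spanning trees $T_1,\dots,T_s$ are edge-disjoint, and all non-leaf vertices of $T_i$ lie in $C_i$. Hence they are completely independent, and \eqref{order} gives the bound.
\end{proof}

\section{Few Connected Dominating Sets --- Proof of Theorem~\ref{tight}}\label{Ptight}

Both constructions use the fact that a CDS meets every vertex cut.

\begin{proof}[Proof of part (1)]
Let $(\ell,b)$ be either $(\delta,k)$ or $(1,\delta)$, and set
\[
j=\min\left\{b,\ \left\lfloor\log_4\frac{n}{2\ell}\right\rfloor\right\}\ge1 .
\]
Take a clique $W$ divided into $2j$ groups of size $\lceil b/j\rceil$. For each choice of $j$ groups, add a new clique on $\ell$ vertices, and join it completely to these groups. We have $|W|\le4b\le n/2$, and the new cliques have at most $4^j\ell\le n/2$ vertices in total. Enlarge one of the new cliques so that the graph $G$ has exactly $n$ vertices.

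Every vertex outside $W$ has at least $b$ neighbors in the clique $W$, so $G$ is $b$-connected. If $(\ell,b)=(1,\delta)$, this gives minimum degree at least $\delta$. If $(\ell,b)=(\delta,k)$, then a vertex outside $W$ has degree at least $\delta-1+k$, and every vertex of $W$ is joined to a clique of order at least $\delta$. In both cases $G$ is $k$-connected and has minimum degree at least $\delta$.

The union of any $j$ groups is a vertex cut. A CDS therefore misses at most $j-1$ groups, and so it contains at least $j+1$ vertices of $W$. Consequently,
\[
\cd(G)\le\frac{|W|}{j+1}\le2\left\lceil\frac bj\right\rceil=O\left(1+\frac{b}{\log(2n/\ell)}\right).
\]
Taking the better of the two choices of $(\ell,b)$ proves the claim.
\end{proof}

\begin{proof}[Proof of part (2)]
Choose $0<\gamma\le1/4$ with $(1-3\gamma)^{-1}\le1+\epsilon$. Put $a=\lceil1/\gamma\rceil$ and $K=2a$. Take a clique $W$ on $a\delta\le n/2$ vertices. Join each of the remaining vertices to a uniformly random $\delta$-subset of $W$, independently of the others. The resulting graph $G$ is $\delta$-connected, and each of the chosen subsets is a vertex cut.

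Let $b=\lfloor(1-3\gamma)a\log n\rfloor\le\delta$. A given $b$-subset of $W$ is disjoint from a random $\delta$-subset with probability
\[
\prod_{i=0}^{b-1}\left(1-\frac{\delta}{a\delta-i}\right)\ge\left(1-\frac1{a-1}\right)^b\ge e^{-b/(a-2)}\ge n^{-\frac{1-3\gamma}{1-2\gamma}}\ge n^{\gamma-1}.
\]
At least $n/2$ subsets are chosen. The expected number of $b$-subsets of $W$ that meet all of them is thus at most $n^b\exp(-n^\gamma/2)=o(1)$.

Fix an outcome with no such $b$-subset. Every CDS then contains at least $b+1>(1-3\gamma)a\log n$ vertices of $W$. Hence $\cd(G)\le a\delta/(b+1)\le(1+\epsilon)\delta/\log n$.
\end{proof}

\section{Discussion}\label{disc}

We have shown that vertex connectivity $k$ can be split into $\Omega(k/\log n)$ disjoint connected dominating sets, and we have found how the answer depends on the minimum degree. The constant $c(\epsilon)$ in Theorem~\ref{main} is small, and we have not tried to optimize it.

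Our argument gives the leading constant only when the first term in Theorem~\ref{main} is the smaller one. For $k=\delta=\sqrt n$, for example, it determines only the order. The loss comes from the reserve: a vertex needed as a connector is available only if it was placed in $R$ in advance. We expect this loss to be avoidable.

\begin{conjecture}
If $k/\log n\to\infty$, then every $k$-connected $n$-vertex graph $G$ satisfies $\cd(G)\ge(1-o(1))k/\log n$.
\end{conjecture}

The examples of Section~\ref{Ptight} contain vertices whose degree is much larger than the connectivity. For dominating sets without the connectivity requirement, $\log n$ can be replaced by the logarithm of the maximum degree \cite{FHKS}. Our sprinkling step is global, and we do not know whether the same is possible here.

\begin{question}
Does every $k$-connected graph of maximum degree $\Delta\ge2$ satisfy $\cd(G)=\Omega(k/\log\Delta)$?
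\end{question}

Finally, one may ask for parts that are themselves highly connected. A union of $\ell\ge2$ disjoint CDSs remains connected after the removal of any $\ell-1$ vertices. So for $t=O(k/\log n)$, Corollary~\ref{klogn} yields a partition into $t$ dominating sets, each inducing an $\Omega(k/(t\log n))$-connected subgraph.

\begin{question}
Is there a constant $c>0$ such that, for all $t\le ck/\log n$, every $k$-connected $n$-vertex graph can be partitioned into $t$ dominating sets, each inducing an $\Omega(k/t)$-connected subgraph?
\end{question}

\end{document}
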